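\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IQC}{\mathsf{IQC}}
\newcommand{\QFS}{\mathsf{QFS}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\val}[1]{\lVert #1\rVert}

\begin{document}

\title{Skolemization in Intermediate Logics\\ via Kripke Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baaz, Gamsakhurdia, Iemhoff and Jalali characterized the intermediate logics that admit structural or Andrews Skolemization as those containing the classical quantifier shifts. We give a short proof whose only outside ingredient is Kripke's completeness theorem for intuitionistic logic. In a model of the shifts, every quantifier has a witness at the root. One can therefore discard the elements that do not exist at the root and let the Skolem functions choose witnesses. Like the original argument, ours takes the Skolem symbols to be new to the axioms of the logic. We show that this is unavoidable: if the axioms may be instantiated with Skolem symbols, the characterization is false, already for the least logic containing the shifts.
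\end{abstract}

\noindent\textbf{Keywords:} Skolemization, intermediate logics, quantifier shifts, Kripke models, witnessed models.

\section{Introduction}

Skolemization, which goes back to \cite{Skolem}, trades the strong quantifiers of a sentence for new function symbols. In classical logic the trade does not affect provability, and the reason is easy to give: in a countermodel, each new function can choose a witness for the quantifier it replaces. In intuitionistic predicate logic, $\IQC$, a Skolem form may be provable although the original sentence is not. The classical argument breaks down because different worlds of a Kripke model may need different witnesses.

Baaz, Gamsakhurdia, Iemhoff and Jalali \cite{BGIJ} showed that an intermediate logic admits Skolemization exactly when it contains $\QFS$, the extension of $\IQC$ by the classical quantifier shifts. Their proof applies cut elimination, deSkolemizes the resulting derivation in the calculus $\mathbf{LJ}^{++}$ of Aguilera and Baaz \cite{AB}, whose eigenvariable conditions are global, and translates $\mathbf{LJ}^{++}$ into $\QFS$. The recent overview \cite{BG} follows the same route. They chose proof theory because $\QFS$ is not complete for any class of Kripke frames.

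In this article we show that the classical argument works after all (Theorem~\ref{main}). It needs only completeness for Kripke \emph{models}, which every theory over $\IQC$ has. The shifts supply witnesses that serve all worlds at once, and one induction on formulas lets us restrict a countermodel to the domain of its root (Lemma~\ref{root}). No sequent calculus, prenex form or transformation of derivations is involved, and the structural and Andrews variants are treated together. We use no result of \cite{BGIJ}.

One point in the statement needs care. The definition in \cite{BGIJ} asks only that the Skolem symbols be absent from the sentence being Skolemized. The proof there needs them to be absent also from the members of the logic used in the derivation (Remark~\ref{fresh}). We prove the theorem in this second sense, for every intermediate logic. In the first sense it is false: Section~\ref{inside} gives a counterexample for $\QFS$ itself. It remains true in that sense for logics determined by classes of frames.

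\section{Preliminaries}

Fix a countable first-order language $\calL$ without equality, with $\wedge,\vee,\to,\bot,\top,\forall,\exists$ and with infinitely many predicate and function symbols of each arity. As in \cite{BGIJ}, a \emph{logic} is a set of $\calL$-formulas containing the axioms and closed under the rules of $\IQC$. It is \emph{intermediate} if it is contained in classical logic. We do not require closure under substitution. For a sentence $C$, possibly of a larger language, $L\vdash C$ means that $C$ is derivable in $\IQC$ from the sentences in $L$.

\subsection{Kripke Models}

We use the usual Kripke models: the worlds form a partial order $(W,\preccurlyeq)$, and the domains $D_w$, the relations and the graphs of the functions increase along $\preccurlyeq$. A \emph{root} is a least world. If $D$ is a set of elements that exist at every world, a \emph{$D$-sentence} is a sentence of $\calL$ with parameters from $D$. We write $\val{B}_\calM$, or just $\val{B}$, for the set of worlds of $\calM$ that force $B$. If $\calM$ has constant domain $D$, then
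\begin{equation}\label{const}
\val{\exists y\,B(y)}=\bigcup_{d\in D}\val{B(d)},\qquad
\val{\forall y\,B(y)}=\bigcap_{d\in D}\val{B(d)}.
\end{equation}
The only result we quote is the following.

\begin{theorem}[Soundness and completeness; \cite{Kripke}, {\cite[Chapter 2]{TvD}}]\label{kripke}
A sentence $C$ is derivable in $\IQC$ from a set $\Gamma$ of sentences if and only if, in every Kripke model whose root forces $\Gamma$, the root forces $C$.
\end{theorem}

\subsection{Skolemization}

A positive occurrence of $\forall$ or a negative occurrence of $\exists$ is \emph{strong}. The other quantifier occurrences are \emph{weak}.

\begin{definition}\label{form}
Let $A$ be a sentence whose quantifiers bind distinct variables. A \emph{Skolem step} takes the subformula $Qy\,B(y)$ that begins with the leftmost strong quantifier and replaces it by $B(f(\bar x))$, where $f$ is a new function symbol (a constant if $\bar x$ is empty).
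\begin{itemize}
\item In \emph{structural} Skolemization, $\bar x$ lists the variables of the weak quantifiers that have $Qy$ in their scope.
\item In \emph{Andrews} Skolemization \cite{Andrews}, $\bar x$ lists only those among them that are free in $Qy\,B(y)$.
\end{itemize}
Repeating the step until no strong quantifier is left yields the \emph{Skolem form} $A^S$.
\end{definition}

From now on $A^S$ refers to either variant. The leftmost strong quantifier is in the scope of no other strong quantifier, so in both variants
\begin{equation}\label{free}
\text{every free variable of $Qy\,B(y)$ occurs in $\bar x$.}
\end{equation}

\begin{definition}\label{admits}
The Skolem symbols are taken from outside $\calL$. A logic $L$ \emph{admits Skolemization} if, for every sentence $A$ of $\calL$, we have $A\in L$ if and only if $L\vdash A^S$.
\end{definition}

\begin{remark}\label{fresh}
Up to renaming, one may equally take the Skolem symbols from $\calL$ and derive $A^S$ from members of $L$ in which they do not occur. This is the setting of the argument in \cite[Section 4.3]{BGIJ}. There a derivation of $A^S$ from $B_1,\dots,B_n\in L$ is turned into a derivation of the Skolem form of the sequent $B_1,\dots,B_n\Rightarrow A$. That step presupposes that the Skolem symbols of $A$ do not occur in the $B_i$.
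\end{remark}

\begin{lemma}\label{weaken}
Let $C'$ arise from $C$ by replacing a strongly quantified subformula $Qy\,B(y)$ by $B(t)$, where $t$ is any term free for $y$. Then $\IQC\vdash C\to C'$. In particular, $\IQC\vdash A\to A^S$.
\end{lemma}

\begin{proof}
$\IQC$ proves $\forall y\,B(y)\to B(t)$ and $B(t)\to\exists y\,B(y)$. A formula is monotone in its positive subformulas and antitone in its negative ones.
\end{proof}

\section{Quantifier shifts and witnesses}

\begin{definition}
The logic $\QFS$ extends $\IQC$ by all instances in $\calL$ of the \emph{quantifier shifts}, in which $x$ is not free in $C$:
\begin{align*}
\forall x\,(B(x)\vee C)&\to\forall x\,B(x)\vee C, \tag{CD}\\
(C\to\exists x\,B(x))&\to\exists x\,(C\to B(x)), \tag{ED}\\
(\forall x\,B(x)\to C)&\to\exists x\,(B(x)\to C). \tag{SW}
\end{align*}
\end{definition}

Taking $C=\exists z\,B(z)$ in $\ED$ and $C=\forall z\,B(z)$ in $\SW$ makes the antecedents trivial. Hence $\QFS$ contains, for every formula $B$,
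\begin{equation}\label{wit}
\exists y\,\bigl(\exists z\,B(z)\to B(y)\bigr)\qquad\text{and}\qquad
\exists y\,\bigl(B(y)\to\forall z\,B(z)\bigr).
\end{equation}

\begin{definition}
An element $e\in D$ is a \emph{witness} for a $D$-sentence $Qy\,B(y)$ if $\val{Qy\,B(y)}=\val{B(e)}$. A model is \emph{witnessed} if it has a constant domain $D$ and every $D$-sentence $Qy\,B(y)$ has a witness.
\end{definition}

These notions have a history. H\'ajek and Cintula \cite{HC} used the formulas \eqref{wit} to axiomatize witnessed models of fuzzy logics. Baaz and Iemhoff \cite{BI}, and then Cintula, Diaconescu and Metcalfe \cite{CDM}, obtained Skolemization theorems from witnessing conditions imposed on the semantics, and Lemma~\ref{choose} is a case of their idea. Lemma~\ref{root}, which supplies witnessed countermodels for every extension of $\QFS$, is the Tarski--Vaught argument for elementary substructures, carried out in a Kripke model. The main theorem can also be deduced from \eqref{wit} and the intuitionistic conservativity of a Skolem function for a provable $\forall\exists$-sentence. That result, which Dowek and Werner \cite{DW} prove by normalization, contains the difficulty, and we do not use it.

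\section{Turning to Model Theory}

\begin{theorem}\label{main}
An intermediate logic $L$ admits structural Skolemization if and only if $\QFS\subseteq L$. The same holds for Andrews Skolemization.
\end{theorem}

\subsection{DeSkolemization yields the shifts}\label{necessary}

This direction follows the idea of \cite{BGIJ}. Lemma~\ref{weaken} takes care of instances in which $B$ and $C$ contain quantifiers.

\begin{proof}[Proof of Theorem~\ref{main}, ``only if'']
Let $A$ be the universal closure of an instance of $\CD$, $\ED$ or $\SW$. Skolemization replaces the variables of the closure by constants. Each schema displays exactly one strong quantifier. It is in the scope of no weak quantifier, so its variable also becomes a constant $c$. Making just these replacements gives, respectively,
\begin{gather*}
\forall x\,(B(x)\vee C)\to B(c)\vee C,\\
(C\to B(c))\to\exists x\,(C\to B(x)),\\
(B(c)\to C)\to\exists x\,(B(x)\to C),
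\end{gather*}
each of which is a theorem of $\IQC$. We obtain $A^S$ from this theorem by replacing the remaining strong quantifiers by their Skolem terms, so $\IQC\vdash A^S$ by Lemma~\ref{weaken}. If $L$ admits Skolemization, it follows that $A\in L$.
\end{proof}

\subsection{Restriction to the root domain}

\begin{lemma}\label{root}
Let $\calM$ be a Kripke model whose root $r$ forces the sentences of $\QFS$, and let $D=D_r$. Let $\calN$ have the same ordered set of worlds, with every domain, relation and function restricted to $D$. Then $\val{B}_\calN=\val{B}_\calM$ for every $D$-sentence $B$, and $\calN$ is witnessed.
\end{lemma}

\begin{proof}
The functions at each world extend those at $r$, so they map $D$ into itself and $\calN$ is a Kripke model. The root of $\calM$ forces \eqref{wit} for all parameters in $D$, and every world lies above the root. So every $D$-sentence $Qy\,B(y)$ has a witness $e\in D$ in $\calM$.

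We prove the equality by induction on the number of logical symbols. Atoms and connectives are immediate. For the existential quantifier, \eqref{const} and the induction hypothesis give
\[
\val{\exists y\,B(y)}_\calN=\bigcup_{d\in D}\val{B(d)}_\calM=\val{\exists y\,B(y)}_\calM .
\]
The second equality holds because each $\val{B(d)}_\calM$ is contained in $\val{\exists y\,B(y)}_\calM$, with equality when $d$ is a witness. The universal case is the same, with $\bigcap$ for $\bigcup$ and the inclusion reversed. Finally, by the equality just proved, witnesses in $\calM$ are witnesses in $\calN$.
\end{proof}

\subsection{The shifts yield deSkolemization}

\begin{lemma}\label{choose}
Let $\calN$ be a witnessed model with domain $D$, and let $A$ be a sentence of $\calL$. The Skolem symbols can be interpreted by functions on $D$, the same at all worlds, so that $\val{A^S}=\val{A}$.
\end{lemma}

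\begin{proof}
We interpret the symbols in the order of their introduction. Consider the step that introduces $f(\bar x)$. The quantifiers removed earlier stood further to the left, so the earlier steps have changed the subformula now being replaced only by substituting terms for its free variables. By \eqref{free}, it therefore has the form $Qy\,B(\bar t(\bar x),y)$, where $Qy\,B(\bar z,y)$ is a subformula of $A$ and the terms $\bar t(\bar x)$ contain only symbols that are already interpreted.

For $\bar d$ in $D$, let $\bar a$ be the values of $\bar t(\bar d)$, and let $f(\bar d)$ be a witness for the $D$-sentence $Qy\,B(\bar a,y)$. Then
\[
\val{Qy\,B(\bar t(\bar d),y)}=\val{B(\bar t(\bar d),f(\bar d))}\qquad\text{for all $\bar d$ in $D$.}
\]
So the subformula and its replacement are forced at the same worlds under every assignment. Hence the step does not change the set of worlds that force the whole sentence.
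\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, ``if'']
Let $\QFS\subseteq L$. If $A\in L$, then $L\vdash A^S$ by Lemma~\ref{weaken}. If $A\notin L$, Theorem~\ref{kripke} gives a model whose root forces the sentences of $L$ but not $A$. By Lemma~\ref{root} we may take this model to be witnessed. Interpret the Skolem symbols as in Lemma~\ref{choose}. The root does not force $A^S$, and it still forces the sentences of $L$, since these contain no Skolem symbols. By soundness, $L\nvdash A^S$.
\end{proof}

This completes the proof of the main theorem.

\section{Skolem symbols inside the axioms}\label{inside}

Suppose now that the Skolem symbols are taken from $\calL$, avoiding only the symbols of $A$, and that we ask whether
\begin{equation}\label{member}
A\in L\iff A^S\in L\qquad\text{for all sentences $A$.}
\end{equation}
This is the literal reading of the definition in \cite{BGIJ}. It allows a derivation of $A^S$ to use instances of the axiom schemas that contain Skolem symbols. Hetzl and Vierling \cite{HV} study the analogous issue for induction schemas.

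Section~\ref{necessary} shows that \eqref{member} implies $\QFS\subseteq L$. The converse fails, so the convention of Definition~\ref{admits} cannot be dropped from Theorem~\ref{main}. Let $\Lin$ be the schema $(B\to C)\vee(C\to B)$.

\begin{proposition}\label{counter}
No logic $L$ with $\QFS\subseteq L\subseteq\QFS+\Lin$ satisfies \eqref{member}, for either variant of Skolemization.
\end{proposition}

\begin{proof}
Put
\[
E:=\exists u\,\exists v\,\exists z\,\bigl(R(u,v)\wedge R(v,z)\wedge(P(z)\to P(v))\bigr),
\qquad
A:=\forall x\,\exists y\,R(x,y)\to E.
\]
In both variants, $A^S$ is $\forall x\,R(x,f(x))\to E$.

\emph{$A^S$ belongs to $\QFS$.} Apply \eqref{wit} to the formula $P(f(s))$ to obtain $u$ with $\exists s\,P(f(s))\to P(f(u))$. Take $v=f(u)$ and $z=f(f(u))$. Then $P(z)\to P(v)$, and $\forall x\,R(x,f(x))$ gives the other two conjuncts.

\emph{$A$ does not belong to $\QFS+\Lin$.} We use the chain of worlds with which \cite{BGIJ} separates $\ED$ from $\SW$:
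\[
\omega\prec\dots\prec 2\prec 1\prec 0 .
\]
Give it the constant domain $D=\{0,1,2,\dots,\omega\}$. Below, $<$ is the usual order of the ordinals. Let $h(n)=n+1$ for finite $n$, and let $h(\omega)=0$. Define a model as follows.
\begin{itemize}
\item A world $\alpha$ forces $P(d)$ if and only if $\alpha<d$.
\item The worlds $0,1,2,\dots$ force every $R(d,e)$. The root $\omega$ forces $R(d,e)$ if and only if $e=h(d)$.
\item No other atom is forced, and every function symbol has the constant value $0$.
\end{itemize}
The root forces $\forall x\,\exists y\,R(x,y)$. If it forced $E$, then $v=h(u)$ would be a finite number $n$, and $z$ would be $n+1$. But the world $n$ forces $P(n+1)$ and not $P(n)$. So the root does not force $A$.

Next we show that the model is witnessed. Each $\val{B(d)}$ is an initial segment of $0<1<\dots<\omega$. The family $\{\val{B(d)}:d\in D\}$ therefore has a least member, which provides a witness for $\forall y\,B(y)$. It also has a greatest member, which provides a witness for $\exists y\,B(y)$, unless its members are all finite and of unbounded size. Suppose they are. Then for every finite $n$ there is $d>n$ with $n\Vdash B(d)$. At the worlds $0,\dots,n$, atomic formulas do not distinguish between elements greater than $n$, and by induction no formula does. Hence $n\Vdash B(\omega)$ for every finite $n$, contradicting the finiteness of $\val{B(\omega)}$.

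In a witnessed model every instance of $\CD$, $\ED$ and $\SW$ holds: replacing its displayed strong quantifier by a witness gives one of the three intuitionistic theorems of Section~\ref{necessary}. Every instance of $\Lin$ holds because the worlds form a chain. So the model validates $\QFS+\Lin$ and refutes $A$.
\end{proof}

The model above stops being witnessed when $f$ is reinterpreted as $h$. Such a change does no harm if the logic is valid in all models on the given frame. The next result covers, for example, the finite-valued G\"odel logics.

\begin{proposition}\label{frames}
Let $L$ be the set of formulas valid on a class of Kripke frames. Then $L$ satisfies \eqref{member} if and only if $\QFS\subseteq L$.
\end{proposition}

\begin{proof}
By Lemma~\ref{weaken} and Section~\ref{necessary}, it remains to show that if $\QFS\subseteq L$ and $A\notin L$, then $A^S\notin L$. Let $A$ fail at a world $r$ of a model on a frame $F$ of the class.

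The domain is constant on each connected component of $F$. Otherwise there are $u\prec w$ with $D_u\neq D_w$. Force $P$ of exactly the elements of $D_u$ at the worlds $\succcurlyeq u$, and force $q$ exactly at the worlds $\succ u$. Then $u$ refutes $\forall x\,(P(x)\vee q)\to\forall x\,P(x)\vee q$, although $F$ validates $\CD$.

So the submodel on the worlds $\succcurlyeq r$ has constant domain, and it is witnessed by Lemma~\ref{root}. The construction in Lemma~\ref{choose} uses witnesses only for subformulas of $A$, which contain no Skolem symbols. We may therefore reinterpret those symbols as it prescribes, using the same functions throughout the component of $r$. The result is a model on $F$ in which $r$ does not force $A^S$.
\end{proof}

\section{Conclusion and Future Work}

Quantifier shifts give Skolemization for the same reason as in classical logic: they provide countermodels in which every quantifier has a witness. Frame incompleteness is no obstacle when the Skolem symbols are new to the axioms. Unlike the method of \cite{BGIJ}, our argument describes no transformation of derivations, and it says nothing about their length.

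Propositions~\ref{counter} and~\ref{frames} leave a natural question. Which axioms must be added to $\QFS$ so that Skolemization stays conservative when the Skolem symbols may enter the schemas?

\end{document}
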